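\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ONE}{{\mathbf{1}}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[The sharp mixing threshold for asymptotic directions]{The sharp mixing threshold for asymptotic directions of smooth planar vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a stationary planar vector field with nonnegative components has to mix for its integral curves to have an asymptotic direction. Let $\alpha(r)$ be the strong mixing coefficient of two sets of size comparable to $r$ at distance $r$. If $\sum_n\alpha(2^n)<\infty$, then almost surely all integral curves have the same deterministic direction. For every nonincreasing rate violating this condition, such as $1/\log r$, we construct a smooth field that mixes at that rate and whose integral curves all oscillate between the horizontal and vertical directions. In this example, moreover, windows of any fixed size become exactly independent at a finite distance. The same threshold governs the existence of an average velocity in a one-dimensional time-dependent velocity field.
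\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

Whether paths in a random medium are straight on large scales is a basic question in the homogenization of Hamilton--Jacobi equations and in first passage percolation, see \cite{Sou}, \cite{ADH}. Its simplest version concerns a particle carried by a stationary random vector field. Even here the ergodic theorem gives no answer, since the particle samples the medium along a path that the medium itself selects.

Indeed, Chaika and Krishnan \cite{CK} found an ergodic field of up and right arrows on $\Z^2$ whose trajectories have no asymptotic direction, and Bakhtin and Li \cite{BL18} turned it into a weakly mixing smooth vector field on $\R^2$. In \cite{BL19} they obtained a strongly mixing example. There, events in two windows of fixed size at distance $r$ have covariance $O(r^{-a})$, and the construction allows any $a\le 1$. These examples, like the related ones in \cite{HM}, \cite{BZZ}, \cite{Zil}, rely on long corridors. It is noted in \cite{BL19} that a finite range of dependence does produce a direction, and the question of which mixing rates are sufficient is left open.

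The closest positive results concern random walks. Blondel, Hil\'ario and Teixeira \cite{BHT} proved a law of large numbers for nearest-neighbor walks in one-dimensional dynamic environments, assuming that events in two boxes of size $5r$ at time distance~$r$ have covariance $O(r^{-a})$ with $a>8$. Allasia \cite{All1}, \cite{All2} extended their method, again under polynomial decay, to finite-range walks and to ballistic planar walks.

In this paper we answer the question of \cite{BL19}. The answer depends on the size of the windows in the mixing condition. For windows of fixed size, no rate is sufficient. For windows of unrestricted size, every rate is sufficient. For windows of size proportional to their distance, there is an exact threshold, and it is logarithmic.

\medskip

We now give the precise statements. For a bounded locally Lipschitz vector field $v=(v^1,v^2)$ on $\R^2$ and $z\in\R^2$, let $\gamma_z$ be the solution of
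\[
\dot\gamma_z(t)=v(\gamma_z(t)),\qquad \gamma_z(0)=z.
\]
Given a random field on $\R^2$, we write $\Fc_U$ for the $\sigma$-algebra generated by its values on $U\subset\R^2$. For $r>0$ and $\kappa\in(0,\infty]$, we set
\begin{align*}
\alpha(U,V)&=\sup\big\{|\Pp(A\cap B)-\Pp(A)\Pp(B)|:\ A\in\Fc_U,\ B\in\Fc_V\big\},\\
\alpha_\kappa(r)&=\sup\big\{\alpha(U,V):\ \dist(U,V)\ge r,\ \diam U\le\kappa r,\ \diam V\le \kappa r\big\}.
\end{align*}
All squares below have sides parallel to the axes.

\begin{theorem}\label{th:example}
Let $\eps:[1,\infty)\to(0,1]$ be nonincreasing, with $\sum_{n\ge0}\eps(2^n)=\infty$. There is a stationary random vector field $v\in C^\infty(\R^2)$, with $v^1,v^2\ge0$, $v^1+v^2=1$ and each derivative bounded by a deterministic constant, that has the following properties.
\begin{enumerate}[\rm(i)]
\item With probability $1$, for all $z\in\R^2$, we have $|\gamma_z(t)|\to\infty$ and
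\begin{equation}\label{eq:no-direction}
\liminf_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=0,\qquad
\limsup_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=\infty.
\end{equation}
\item If $\dist(U,V)\ge r\ge1$, then $\alpha(U,V)\le(1+r^{-1}\diam U)^2\,\eps(r)$.
\item For every $N\in\N$ there is $r_N<\infty$ such that $\Fc_U$ and $\Fc_V$ are independent whenever $\dist(U,V)\ge r_N$ and each of $U,V$ can be covered by $N$ unit squares.
\end{enumerate}
\end{theorem}

By (iii), the field is mixing of all orders, and the covariances that decay polynomially in \cite{BL19} vanish identically at large distances. The next theorem shows that in (ii) neither the divergence of the series nor the dependence on $\diam U$ can be dispensed with. We consider the Dini condition
\begin{equation}\label{eq:D}
\sum_{n\ge0}\alpha_\kappa(2^n)<\infty\quad\text{for some }\kappa>0,\tag{D}
\end{equation}
and mixing uniformly in the size of the sets, with no rate:
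\begin{equation}\label{eq:U}
\lim_{r\to\infty}\alpha_\infty(r)=0.\tag{U}
\end{equation}

\begin{theorem}\label{th:direction}
Let $v$ be a stationary, bounded, locally Lipschitz random vector field on $\R^2$ with $v^1,v^2\ge0$ and $v^1+v^2>0$. If \eqref{eq:D} or \eqref{eq:U} holds, then there is a deterministic $c\in[0,1]$ such that with probability $1$, for all $z\in\R^2$, we have $|\gamma_z(t)|\to\infty$ and
\[
\lim_{t\to\infty}\frac{\gamma_z(t)}{\gamma^1_z(t)+\gamma_z^2(t)}=(1-c,c).
\]
In particular, if $v^1+v^2=1$, then $\gamma_z(t)/t\to(1-c,c)$.
\end{theorem}

Combining this with Theorem~\ref{th:example} for the rate $(1+\kappa)^{-2}\eps$, we obtain the threshold.

\begin{corollary}
Let $0<\kappa<\infty$ and let $\eps:[1,\infty)\to(0,1]$ be nonincreasing. In the class of stationary bounded smooth fields with $v^1,v^2\ge0$ and $v^1+v^2>0$, the bound $\alpha_\kappa(r)\le\eps(r)$, $r\ge1$, guarantees the almost sure existence of an asymptotic direction if and only if
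\[
\int_1^\infty\frac{\eps(r)}{r}\,dr<\infty.
\]
For example, the rate $(\log r)^{-a}$ is sufficient exactly when $a>1$.
\end{corollary}

There is a parallel statement for a particle on the line moving according to
\begin{equation}\label{eq:ode}
\dot x(t)=u(t,x(t)).
\end{equation}

\begin{theorem}\label{th:speed}
Let $u_0<u_1$ be real numbers.
\begin{enumerate}[\rm(i)]
\item If $u:\R^2\to[u_0,u_1]$ is a space-time stationary, locally Lipschitz random field satisfying \eqref{eq:D} or \eqref{eq:U}, then there is a deterministic $c$ such that, with probability~$1$, all solutions of \eqref{eq:ode} satisfy $x(t)/t\to c$ as $t\to\infty$.
\item For $0<\kappa<\infty$ and $\eps$ as in Theorem~\ref{th:example}, there is a space-time stationary smooth field $u:\R^2\to[u_0,u_1]$ such that $\alpha_\kappa(r)\le\eps(r)$ for $r\ge1$ and, with probability $1$, all solutions of \eqref{eq:ode} satisfy
\[
\liminf_{t\to\infty}\frac{x(t)}t=u_0,\qquad\limsup_{t\to\infty}\frac{x(t)}t=u_1.
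\]
\end{enumerate}
\end{theorem}

Part (ii) follows from Theorem~\ref{th:example}. Put $y=(x-u_0t)/(u_1-u_0)$ and $\Lambda(t,x)=C(t-y,y)$, where $C$ is so large that $\Lambda$ does not decrease distances. Let $v$ be the field corresponding to the rate $(1+\kappa\|\Lambda\|)^{-2}\eps$. Then $u=u_0+(u_1-u_0)\,v^2\circ\Lambda$ has the required properties, because $\Lambda$ maps graphs of solutions of \eqref{eq:ode} to integral curves of $v$.

Our example uses Poissonian corridors in which longer ones take priority, followed by a mollification, as in \cite{Zil} and \cite{BL19}. Two features are added. The corridors are made rare at each scale and are spread over many scales, which gives~(ii). They are also filled so that no bounded number of local observations can detect them, which gives~(iii). The latter step is inspired by the $k$-wise independent percolation models of Benjamini, Gurel-Gurevich and Peled \cite{BGP}, who also raise the order of independence inductively.

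The proof of Theorem~\ref{th:direction} takes from \cite{BHT} the plan of defining an upper speed and showing that slow trajectories would obstruct those moving at that speed. What allows us to reach \eqref{eq:D} is a different renormalization. It works with crossings of thin parallelograms at all dyadic scales, and the total loss of speed is linear in the mixing coefficients.

The paper is organized as follows. In Section~\ref{sec:blocks} we build the blocks from which the corridors are made, and in Section~\ref{sec:field} we prove Theorem~\ref{th:example}. Section~\ref{sec:direction}, which can be read independently of these two, contains the proofs of Theorems~\ref{th:direction} and~\ref{th:speed}(i). The general facts on mixing that we need are collected in Section~\ref{sec:appendix}.

\section{Constructing blocks that imitate a Poisson process}\label{sec:blocks}

A \emph{configuration} is a locally finite subset of $\R^2$. A \emph{staircase} is a polygonal path with finitely many steps, each going right or up. A configuration $\xi$ \emph{paves} a staircase if every point of every horizontal step is at distance less than $1/10$ from $\xi$. Paved staircases will serve as barriers for the flow.

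Fix an intensity $\iota>0$ and let $\Poi_E$ be the law of the Poisson process of intensity~$\iota$ on a Borel set $E$. A \emph{cell} is a square $[i,i+1)\times[j,j+1)$ with $i,j\in\Z$. Let $Q$ be a rectangle made of cells. We call the law of a random configuration $\xi\subset Q$ \emph{$k$-Poisson} if $\xi\cap E$ has law $\Poi_E$ for every union $E$ of at most $k$ cells of $Q$.

\begin{lemma}\label{lem:block}
For every $\iota>0$, $h>0$ and integer $k\ge0$, there are positive integers $B,W$ with $B>hW$ and a $k$-Poisson law $\mu$ on $Q=[0,B)\times[0,W)$ such that $\mu$-almost every configuration paves a staircase from $(0,0)$ to $(B,W)$.
\end{lemma}

\begin{proof}
We use induction on $k$, proving in addition that $\mu$ has a bounded density with respect to $\Poi_Q$. For $k=0$, take $W=1$ and an integer $B>h$. Let $\mu$ be $\Poi_Q$ conditioned on paving the staircase with vertices $(0,0)$, $(0,1/2)$, $(B,1/2)$, $(B,1)$, an event of positive probability.

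Suppose that $B,W,\mu$ have been found for some $k$. Choose an integer $M\ge2$ with $\mu\le M\,\Poi_Q$. Then
\[
\mu'=\frac{M\,\Poi_Q-\mu}{M-1}
\]
is a $k$-Poisson probability measure with bounded density, and
\begin{equation}\label{eq:mixture}
\frac1M\,\mu+\frac{M-1}{M}\,\mu'=\Poi_Q.
\end{equation}
Since $B>hW$, we can choose $n$ so large that $\tilde B=nB$ and $\tilde W=(n+M)W$ satisfy $\tilde B>h\tilde W$. The rectangle $\tilde Q=[0,\tilde B)\times[0,\tilde W)$ contains the disjoint rectangles
\[
Q_{ij}=Q+(iB,(i+j)W),\qquad 0\le i<n,\quad 0\le j<M.
\]
Let $J$ be uniform on $\{0,\dots,M-1\}$. Given $J$, fill each $Q_{iJ}$ with a translated sample of $\mu$, each $Q_{ij}$ with $j\ne J$ with a translated sample of $\mu'$, and the rest of $\tilde Q$ with a Poisson process, all independently. The resulting law $\tilde\mu$ has a bounded density.

The staircases in $Q_{0J},\dots,Q_{n-1,J}$ join into a paved staircase from $(0,JW)$ to $(nB,(n+J)W)$. Two vertical steps extend it to one from $(0,0)$ to $(\tilde B,\tilde W)$.

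Finally, let $E$ be a union of at most $k+1$ cells of $\tilde Q$. If $E$ lies in a single $Q_{ij}$, the configuration in $E$ is Poisson by \eqref{eq:mixture}. Otherwise each $Q_{ij}$ contains at most $k$ cells of $E$, and the configuration in $E$ is Poisson even conditionally on $J$. Thus $\tilde\mu$ is $(k+1)$-Poisson.
\end{proof}

\section{Mixing vector field without asymptotic directions}\label{sec:field}

Let $\eps$ be as in Theorem~\ref{th:example}. The field will be a local function of a sequence of independent point processes, provided by the next lemma. We write $U^+$ for the open $3/10$-neighborhood of $U$. For random elements $X,Y$, we denote by $\beta(X,Y)$ the total variation distance between their joint law and the product of their laws.

\begin{lemma}\label{lem:layer}
For every integer $m\ge4$ and every $\iota>0$, there are a stationary point process $\xi$ on $\R^2$ and a number $R\ge1$ with the following properties.
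\begin{enumerate}[\rm(a)]
\item If a Borel set $E$ is covered by $m$ unit squares, then $\xi\cap E$ has law $\Poi_E$. In particular, $\xi$ has intensity $\iota$.
\item If $\dist(U,V)\ge r\ge1$, then
\[
\beta(\xi\cap U^+,\xi\cap V^+)\le2^{-m}(1+r^{-1}\diam U)^2\eps(r).
\]
The left-hand side vanishes if $r\ge R$.
\item With probability at least $1-2^{-m}$, there is $L\in[m^2,R]$ such that $\xi$ paves a staircase in $[-L,L]^2$ that starts in $(-\infty,-m]\times[m,\infty)$ and ends in $[L/2,\infty)\times(-\infty,3L/m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $B,W,Q$ and a $4m$-Poisson law $\mu$ from Lemma~\ref{lem:block} with $h=m^2$. Put $L_k=2^kB\ge m^2$ for $k\ge0$. The \emph{corridor} of level $k$ with root $z$ is the union of the blocks
\[
z+i(B,W)+Q,\qquad 0\le i<2^k.
\]
It lies in $z+[0,L_k]\times[0,L_k/m]$ and has diameter at most $2L_k$.

Let $\theta\in(0,1)$ and $k_*\in\N$, to be chosen in this order, and put $\eps_k=\theta\eps(5L_k)$. For $0\le k\le k_*$, let the roots of the corridors of level $k$ form independent Poisson processes of intensities $\eps_kL_k^{-2}$. Each corridor carries an independent uniform label in $[0,1]$, and each of its blocks carries an independent translated sample of $\mu$. Corridors are ranked by level, and within a level by label. On the part of the plane where a given corridor has the highest rank among those present, let $\xi$ coincide with the configuration carried by that corridor. Outside all corridors, let $\xi$ coincide with an independent Poisson process of intensity $\iota$. This defines a stationary point process.

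To prove (a), we condition on all roots, levels and labels. The set $E$ is then split into finitely many pieces, each reading its points from one block or from the background process. These sources are independent. Since $E$ meets at most $4m$ translated cells of any block, each piece carries a Poisson process of intensity $\iota$, and (a) follows.

Next we count the corridors that meet a given set of diameter at most $D$, where $D\ge1$. The root of such a corridor of level $k$ lies within distance $D+2B$ of a fixed segment of length at most $2L_k$. This region has area at most $C'D(D+L_k)$, with $C'$ depending only on $B$. Summing two geometric series, we see that for $s\ge1/5$ the expected number of such corridors with $L_k\ge s$ is at most
\begin{equation}\label{eq:count}
C'\sum_{k:\,L_k\ge s}\eps_k\frac{D}{L_k}\Big(1+\frac D{L_k}\Big)\le C\theta\,\eps(5s)\Big(1+\frac Ds\Big)^2,
\end{equation}
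where $C\ge1$ depends only on $B$. We fix $\theta=2^{-m}/(108C)$, and we will take $R=6L_{k_*}$.

In the setting of (b), the sets $U^+$ and $V^+$ are at distance at least $2r/5$, so a corridor meeting both has $L_k\ge r/5$. If $r\ge R$, there are no such corridors. In general, \eqref{eq:count} with $D=\diam U+1$ and $s=r/5$ bounds the probability that one exists by $36C\theta(1+r^{-1}\diam U)^2\eps(r)$. If we delete these corridors before constructing $\xi$, the configurations in $U^+$ and $V^+$ become independent, since they then use disjoint parts of the underlying marked Poisson processes. Now (b) follows from Lemma~\ref{lem:beta}.

To prove (c), let $G_k$ be the event that $[-2L_k,L_k]^2$ contains exactly one root of level $k$ and that this root lies in $[-2L_k/m,-L_k/m]\times[L_k/m,2L_k/m]$. These events are independent, and $\Pp(G_k)=m^{-2}\eps_ke^{-9\eps_k}$. Our assumptions on $\eps$ give $\sum_k\eps_k=\infty$. We can therefore choose $k_*$ so that one of $G_0,\dots,G_{k_*}$ occurs with probability at least $1-2^{-m-1}$.

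Condition on $k$ being the first index for which $G_k$ occurs. This does not affect the levels above $k$. By \eqref{eq:count} with $D=3L_k$ and $s=L_k$, the conditional probability that a corridor of higher level meets $[-L_k,L_k]^2$ is at most $16C\theta\le2^{-m-1}$. Suppose that none does. The corridor given by $G_k$ lies in $[-L_k,L_k]^2$ and is the only one of level $k$ meeting this square, so its entire configuration belongs to $\xi$. The staircases in its blocks join into a paved staircase from its root $z$ to $z+2^k(B,W)$. This staircase is as required, with $L=L_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
We apply Lemma~\ref{lem:layer} successively for $m=4,5,\dots$, with intensities
\[
\iota_4=1,\qquad \iota_m=2^{-m}\Big(2+2\max_{4\le j<m}R_j\Big)^{-2},\quad m>4,
\]
and obtain independent point processes $\xi_m$ and numbers $R_m$. For odd $m$, we replace $\xi_m$ by its reflection in the diagonal $\{z^1=z^2\}$. This preserves (a) and (b), and exchanges the two coordinates in (c). Since $\sum_m\iota_m<\infty$, the union of all the $\xi_m$ is almost surely locally finite.

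Put $\chi(z)=1$ if the largest $m$ with $\dist(z,\xi_m)<1/5$ exists and is odd, and $\chi(z)=0$ otherwise. Let $\phi$ be a smooth probability density supported in $\{|z|<1/10\}$, and define
\[
v=(1-\phi*\chi,\ \phi*\chi).
\]
This field is stationary and smooth, with deterministic bounds on all derivatives. Its components are nonnegative and add up to $1$. Its restriction to $U$ is a function of $(\xi_m\cap U^+)_{m\ge4}$, so (ii) follows from (b) and Lemma~\ref{lem:beta}.

To prove (iii), take $r_N=\max_{4\le m\le 8N}R_m$. For $U,V$ as in (iii), the sets $U^+$ and $V^+$ are disjoint and their union is covered by $8N$ unit squares. Hence $\xi_m\cap U^+$ and $\xi_m\cap V^+$ are independent, by (a) if $m>8N$ and by (b) if $m\le8N$. As the $\xi_m$ are independent, (iii) follows.

It remains to prove (i). The expected number of points of $\bigcup_{j>m}\xi_j$ in the square $[-R_m-1,R_m+1]^2$ is at most $2^{-m}$. By the Borel--Cantelli lemma, almost surely, for all large $m$, there are no such points and the event in (c) occurs. If such an $m$ is even, then $v=(1,0)$ on the horizontal steps of the staircase from (c). These steps are therefore arcs of integral curves.

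An integral curve, extended to all $t\in\R$, meets every line of slope $-1$ exactly once. Let us say that it \emph{passes below} $y$ if it meets $[y^1,\infty)\times(-\infty,y^2]$. Since both of its coordinates are nondecreasing, this is equivalent to meeting the line of slope $-1$ through $y$ at a point with second coordinate at most $y^2$. The property is clearly preserved when $y$ moves up. It is also preserved when $y$ moves along an integral curve, because distinct integral curves do not meet. So a curve that passes below the start of our staircase also passes below its end.

If $z\in[-m,m]^2$, then $\gamma_z$ passes below the start. Hence there is $t_m$ with
\[
\gamma_z^1(t_m)\ge L/2\ge m^2/2,\qquad\gamma_z^2(t_m)\le3L/m.
\]
It follows that $t_m\ge m^2/2-m$ and $\gamma_z^2(t_m)/\gamma_z^1(t_m)\le6/m$. For large odd $m$ the same holds with the coordinates exchanged. Thus, for every $z$, both coordinates of $\gamma_z$ tend to $+\infty$ and \eqref{eq:no-direction} holds.
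\end{proof}

\section{Existence of the asymptotic direction}\label{sec:direction}

Both positive results will be derived from the following one, in which invariance under integer shifts is enough.

\begin{theorem}\label{th:lln}
Let $u:\R^2\to[0,1]$ be a locally Lipschitz random field whose law is invariant under shifts by $\Z^2$. If \eqref{eq:D} or \eqref{eq:U} holds, then there is a deterministic $c_+\in[0,1]$ such that, with probability $1$, all solutions of \eqref{eq:ode} satisfy $x(t)/t\to c_+$.
\end{theorem}

We call solutions of \eqref{eq:ode} \emph{trajectories}, and write $X_{s,t}(x)$ for the position at time~$t$ of the trajectory through $(s,x)$. It is increasing in $x$.

Given a slope $c\ge-1$, the \emph{height} of a point $(t,x)$ is $Y=x-ct$. The set of points with $t$ in a compact interval $I$ and $Y\in[a,a+w]$ is a \emph{parallelogram} of slope $c$, duration $|I|$ and width $w$. Once the slope is fixed, we denote it by $I\times[a,a+w]$. It is \emph{crossed} if some trajectory satisfies $Y(s)\le a$ and $Y(s')\ge a+w$ for some $s<s'$ in~$I$. Equivalently, an arc of a trajectory runs inside the parallelogram from its lower side to its upper side. This event depends only on the restriction of $u$ to the parallelogram. It is measurable, being closed under uniform convergence by the Arzel\`a--Ascoli theorem.

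Let $q_c(\ell,w)$ be the supremum of the crossing probabilities of all parallelograms of slope \emph{at least} $c$, duration $\ell$ and width $w$. Since $\dot Y\le 1-c\le2$, we have $q_c(\ell,w)=0$ if $w>2\ell$ or $c\ge1$. In particular, a parallelogram of duration $\ell$ that can be crossed has diameter at most $4\ell$.

We treat the two hypotheses together. Under \eqref{eq:D}, we may assume that $\kappa\le1$, and we set $K=\lceil8/\kappa\rceil$ and $p=1$. Under \eqref{eq:U}, we set $K=8$ and $p=2$. If events $A$ and $B$ are determined by $u$ on two sets of diameter at most $4\tau$ at distance at least $K\tau$, then
\begin{equation}\label{eq:decouple}
\Pp(A\cap B)-\Pp(A)\Pp(B)\le
\begin{cases}
\alpha_\kappa\big(2^{\lfloor\log_2(K\tau)\rfloor}\big)&\text{under \eqref{eq:D}},\\[2pt]
2\pi\alpha_\infty(K\tau)\sqrt{\Pp(A)\Pp(B)}&\text{under \eqref{eq:U}}.
\end{cases}
\end{equation}
The first bound holds because $4\tau\le\kappa K\tau/2$, and the second is Lemma~\ref{lem:bradley}. In this section, $C$ denotes constants that depend only on $K$.

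The quantity that we renormalize is
\begin{equation}\label{eq:H}
H_c(w)=\sup_{\ell>0,\ 0<y\le w}\frac{y^2\,q_c(\ell,y)^{1/p}}{w\,\ell}\in[0,2].
\end{equation}
One can think of it as the excess of the speed over $c$ seen at the spatial scale $w$. It is nonincreasing in $c$, and $wH_c(w)$ is nondecreasing in $w$.

By definition, $q_c(\ell,w)\le(H_c(w)\ell/w)^p$. The first lemma doubles this exponent, at the price of a mixing error. Under \eqref{eq:D}, let
\[
e(w)=\sum_{n\in\Z:\ 2^n\ge w/16}2^{-n}\alpha_\kappa(2^n).
\]

\begin{lemma}\label{lem:square}
Let $c\ge-1$, $\ell,w>0$ and $H=H_c(w)$. Then
\[
q_c(\ell,w)\le
\begin{cases}
C(H\ell/w)^2+Ce(w)\,\ell&\text{under \eqref{eq:D}},\\[2pt]
C(H\ell/w)^4+C\alpha_\infty(w/8)\,(H\ell/w)^2&\text{under \eqref{eq:U}}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We show that every crossing contains two smaller crossings that are well separated in time. Let $\lambda=1-(2K+3)^{-1}$, and for $i\ge0$ put
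\[
\ell_i=\lambda^i\ell,\qquad\tau_i=\ell_i-\ell_{i+1}=\frac{\ell_i}{2K+3},\qquad
a_i=(1-\lambda^{i/8})\frac w4,\qquad y_i=a_{i+1}-a_i.
\]
Consider a parallelogram of slope at least $c$, and choose the origin so that it is $[0,\ell]\times[0,w]$. Suppose that an arc of a trajectory crosses it. Let $\sigma(a)$ be the first time at which this arc has height $a$, and put $d_i=\sigma(w-a_i)-\sigma(a_i)$. We have $d_0\le\ell_0$. Also, $d_i\ge w/4$ for all $i$, since $\dot Y\le2$. As $\ell_i\to0$, there is $i$ with
\[
w/4\le d_i\le\ell_i,\qquad d_{i+1}>\ell_{i+1}.
\]
In particular, $\sigma(a_{i+1})-\sigma(a_i)\le d_i-d_{i+1}<\tau_i$. With $j=\lfloor\sigma(a_i)/\tau_i\rfloor$, we obtain
\begin{align*}
[\sigma(a_i),\sigma(a_{i+1})]&\subset I_{ij}:=[j\tau_i,(j+2)\tau_i],\\
[\sigma(w-a_{i+1}),\sigma(w-a_i)]&\subset I'_{ij}:=[\ell_i+(j-1)\tau_i,\ \ell_i+(j+1)\tau_i].
\end{align*}
Thus both $I_{ij}\times[a_i,a_{i+1}]$ and $I'_{ij}\times[w-a_{i+1},w-a_i]$ are crossed. They have duration $2\tau_i$ and width $y_i$, and the time gap between them is
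\[
\ell_i-3\tau_i=2K\tau_i\ge\ell_i/2\ge w/8.
\]

For each $i$ there are at most $2\ell/\tau_i\le C\lambda^{-i}$ possible values of $j$. We take a union bound over $(i,j)$ with $\ell_i\ge w/4$ and apply \eqref{eq:decouple} with $\tau=2\tau_i$. Writing $q_i=q_c(2\tau_i,y_i)$ and $n_i=\lfloor\log_2(2K\tau_i)\rfloor$, we get
\[
q_c(\ell,w)\le C\sum_i\lambda^{-i}q_i^2+
\begin{cases}
C\ell\sum_i2^{-n_i}\alpha_\kappa(2^{n_i})&\text{under \eqref{eq:D}},\\[2pt]
C\alpha_\infty(w/8)\sum_i\lambda^{-i}q_i&\text{under \eqref{eq:U}}.
\end{cases}
\]
By \eqref{eq:H},
\[
q_i^{1/p}\le\frac{2Hw\tau_i}{y_i^2}\le C\lambda^{3i/4}\,\frac{H\ell}w.
\]
Hence $\sum_i\lambda^{-i}q_i^2\le C(H\ell/w)^{2p}$, and for $p=2$ also $\sum_i\lambda^{-i}q_i\le C(H\ell/w)^2$. Finally, $2^{n_i}\ge w/16$, and each integer occurs at most $C$ times among the $n_i$. So $\sum_i2^{-n_i}\alpha_\kappa(2^{n_i})\le Ce(w)$.
\end{proof}

The second lemma reduces long parallelograms to short ones, at the price of a change of slope.

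\begin{lemma}\label{lem:tilt}
Let $c\ge-1$, $\ell,y,\delta>0$ and $\tau=\min\{\ell,y/\delta\}$. Then
\[
q_{c+\delta}(\ell,2y)\le\frac{2\ell}\tau\,q_c(\tau,y).
\]
\end{lemma}

\begin{proof}
Consider a parallelogram of slope $c'+\delta$ with $c'\ge c$, and measure heights with respect to the slope $c'$. For a suitable origin, the parallelogram is given by $0\le t\le\ell$, $\delta t\le Y\le\delta t+2y$. Suppose that none of the parallelograms
\[
[j\tau,(j+1)\tau]\times[(j+1)y,(j+2)y],\qquad0\le j<\lceil\ell/\tau\rceil,
\]
of slope $c'$ is crossed. Let a trajectory satisfy $Y(s)\le\delta s$ at a time $s\in[j\tau,(j+1)\tau]$. Then $Y(s)\le(j+1)y$. By induction on $i\ge j$, we have $Y(t)<(i+2)y$ for all $t\in[s,\ell]\cap[i\tau,(i+1)\tau]$. For these $t$ we also have $iy\le\delta t$, because either $\delta\tau=y$ or only $i=0$ occurs. So the original parallelogram is not crossed, and a union bound completes the proof.
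\end{proof}

Together, these lemmas show that if $H_c$ is small at one large scale, then for a slightly larger slope it is small at all later scales.

\begin{lemma}\label{lem:bootstrap}
There is a constant $C_*\ge1$ such that, for $c\ge-1$,
\[
c'>c+C_*\liminf_{k\to\infty}H_c(2^k)\quad\Longrightarrow\quad\sum_{k\ge0}H_{c'}(2^k)<\infty.
\]
\end{lemma}

\begin{proof}
Let $h,\delta>0$ and suppose that $H_c(w)\le h$. We estimate $H_{c+\delta}(2w)$. Widths up to $w$ contribute at most $h/2$ to the supremum that defines it. The other widths have the form $2y$ with $w/2<y\le w$, and for such $y$ we have $H_c(y)\le2h$. We apply Lemma~\ref{lem:tilt} and then Lemma~\ref{lem:square}. Since $\tau\le y/\delta$ and $\tau\le\ell$, this gives
\[
q_{c+\delta}(\ell,2y)\le
\begin{cases}
C(\ell/y)\big(h^2/\delta+y\,e(y)\big)&\text{under \eqref{eq:D}},\\[2pt]
C(h\ell/y)^2\big(h^2/\delta^2+\alpha_\infty(y/8)\big)&\text{under \eqref{eq:U}}.
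\end{cases}
\]
Hence, for a constant $C_1\ge1$, these widths contribute at most
\[
C_1\big(h^2/\delta+w\,e(w/2)\big)\qquad\text{or}\qquad C_1\big(h^2/\delta+h\,\alpha_\infty(w/16)^{1/2}\big),
\]
respectively. Take $\delta=4C_1h$ and $w=2^k$. We conclude that there is $k_0$ such that for all $k\ge k_0$, $c\ge-1$ and $h>0$,
\begin{equation}\label{eq:step}
H_c(2^k)\le h\quad\Longrightarrow\quad H_{c+4C_1h}(2^{k+1})\le h/2+b_k.
\end{equation}
Here $b_k=0$ under \eqref{eq:U}. Under \eqref{eq:D}, $b_k=C_12^ke(2^{k-1})$ and
\[
\sum_{k\ge0}b_k=C_1\sum_{k\ge0}\ \sum_{n\ge k-5}2^{k-n}\alpha_\kappa(2^n)\le64C_1\sum_{n\ge-5}\alpha_\kappa(2^n)<\infty.
\]

For $m\ge k_0$, put $c_m=c$, $h_m=H_c(2^m)+2^{-m}$, and
\[
c_{k+1}=c_k+4C_1h_k,\qquad h_{k+1}=h_k/2+b_k,\qquad k\ge m.
\]
By \eqref{eq:step}, $H_{c_k}(2^k)\le h_k$ for all $k\ge m$. Moreover,
\[
\sum_{k\ge m}h_k=2h_m+2\sum_{k\ge m}b_k,\qquad \sup_kc_k=c+8C_1\Big(h_m+\sum_{k\ge m}b_k\Big).
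\]
Take $C_*=8C_1$. The assumption on $c'$ allows us to choose $m$ with $\sup_kc_k\le c'$. Then $H_{c'}(2^k)\le h_k$ for all $k\ge m$, and the series converges.
\end{proof}

We can now define the upper speed
\[
c_+=\inf\Big\{c\ge-1:\ \sum_{k\ge0}H_c(2^k)<\infty\Big\}.
\]
We have $H_1\equiv0$. For $c<0$ we have $q_c(w/|c|,w)=1$, so $H_c(w)\ge|c|$. Therefore $c_+\in[0,1]$. The monotonicity properties of $H$ also give
\begin{equation}\label{eq:H-to-0}
\lim_{w\to\infty}H_c(w)=0,\qquad c>c_+.
\end{equation}

The next lemma says that speeds close to $c_+$ are not rare. It is essential that its lower bound does not depend on $\delta$.

\begin{lemma}\label{lem:fast}
There is $\eta>0$ such that for every $\delta\in(0,1]$,
\[
\liminf_{S\to\infty}\ \sup_{(s,x)\in\R^2}\Pp\big(X_{s,s+S}(x)>x+(c_+-\delta)S\big)\ge\eta.
\]
\end{lemma}

\begin{proof}
Let $M=64C_*$ and $\eta=(8C_*M)^{-p}$. Suppose that, for some $\delta$, the supremum is at most $\eta$ for arbitrarily large $S$. For such an $S$, let $w$ be the power of $2$ with $M\delta S\le w<2M\delta S$. Put $c=c_+-\delta$ and $H'=H_{c+2\delta}(w)$. By \eqref{eq:H-to-0}, $H'\to0$ as $S\to\infty$.

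If $y\ge4\delta\ell$, then a trajectory crossing $[0,\ell]\times[0,y]$ also crosses the parallelogram $\{0\le t\le\ell,\ 2\delta t\le Y\le2\delta t+y/2\}$. Thus
\begin{equation}\label{eq:inscribed}
q_c(\ell,y)\le q_{c+2\delta}(\ell,y/2),\qquad y\ge4\delta\ell.
\end{equation}
Let $\ell>0$ and $0<y\le w$. We estimate $Z=y^2q_c(\ell,y)^{1/p}/(w\ell)$ in three cases.

If $y\ge4\delta\ell$, then $Z\le4H'$ by \eqref{eq:inscribed}.

If $y<4\delta\ell$ and $y<8\delta S$, then $Z\le4\delta y/w\le32\delta/M=\delta/(2C_*)$.

In the remaining case $8\delta S\le y<4\delta\ell$, so $n=\lceil\ell/S\rceil\le2\ell/S$. Consider a parallelogram $[0,\ell]\times[0,y]$ of slope at least $c$. Suppose that the following holds for each $0\le j<n$: neither
\[
[jS,(j+1)S]\times[0,y/2]\qquad\text{nor}\qquad[jS,(j+1)S]\times[y/2,y]
\]
is crossed, and the trajectory with $Y(jS)=y/2$ satisfies $Y((j+1)S)\le y/2$. A trajectory with $Y(s)\le0$ at a time $s\in[jS,(j+1)S]$ then stays below $y/2$ until time $(j+1)S$. Since trajectories preserve their order, it satisfies $Y(iS)\le y/2$ for $j<i\le n$. So it stays below $y$ until time $nS$, and our parallelogram is not crossed. By a union bound, \eqref{eq:inscribed} and \eqref{eq:H},
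\[
q_c(\ell,y)\le n\big(\eta+2q_c(S,y/2)\big)\le n\big(\eta+2(16H'wS/y^2)^p\big).
\]
Taking the $p$-th root and using $n^{1/p}\le2\ell/S$, we find that
\[
Z\le2\eta^{1/p}w/S+64H'\le\delta/(2C_*)+64H'.
\]

The three cases give $\liminf_kH_c(2^k)\le\delta/(2C_*)$. By Lemma~\ref{lem:bootstrap}, $c_+\le c+\delta/2=c_+-\delta/2$, a contradiction.
\end{proof}

We now use the trapping idea of \cite{BHT}. Because $\eta$ is independent of $\delta$, a second moment estimate is all that is needed.

\begin{lemma}\label{lem:slow}
For every $a<c_+$, we have $\Pp(X_{0,T}(0)\le aT)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Suppose that this probability is at least $\zeta>0$ for arbitrarily large $T$, and consider only such $T$. Then $a\ge0$. Fix an integer $J>2/(\eta\zeta^2)$, and put
\[
g=\frac{c_+-a}2,\qquad n=(K+1)J,\qquad\delta=\frac gn,\qquad c=c_++\delta,\qquad S=nT.
\]
Call a point $(s,x)$ \emph{regular} if $X_{s,s+T}(x)\le x+cT$, and \emph{slow} if $X_{s,s+T}(x)\le x+(c-2g)T$. By \eqref{eq:H-to-0}, the probability that a given point is not regular is at most
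\[
q_{c_++\delta/2}(T,\delta T/2)\le\big(2\delta^{-1}H_{c_++\delta/2}(\delta T/2)\big)^p=o(1),\qquad T\to\infty.
\]
Since $0\le u\le1$, we have $X_{s,s+T}(x)\le X_{\lfloor s\rfloor,\lfloor s\rfloor+T}(\lceil x\rceil)+1$. By stationarity, the right-hand side is at most $x+aT+2$ with probability at least $\zeta$. As $c-2g=a+\delta$, every point is slow with probability at least $\zeta$ once $\delta T\ge2$.

Fix $(s,x)$ and put $z_j=(s+jT,\,x+cjT)$ and $z'_j=z_j-(0,2gT)$. Whether $z_j$ is slow is determined by $u$ on the triangle $z_j+\{(t,y):0\le y\le t\le T\}$. The $J$ triangles with $j=0,K+1,\dots,(J-1)(K+1)$ are at mutual distances at least $KT$. By \eqref{eq:decouple} and Chebyshev's inequality, the probability that none of these $J$ points is slow is at most
\[
\frac{J+J^2o(1)}{(J\zeta)^2}\le\frac\eta2+o(1).
\]
So with probability at least $1-\eta/2-o(1)$, uniformly in $(s,x)$, all the points $z_j,z'_j$ with $0\le j<n$ are regular and some $z_i$ with $0\le i<n$ is slow. On this event the trajectory from $(s,x)$ passes on or below $z_0,\dots,z_i$, and then on or below $z'_{i+1},\dots,z'_n$. Since $gT=\delta S$, we get
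\[
X_{s,s+S}(x)\le x+cS-2gT=x+(c_+-\delta)S.
\]
This contradicts Lemma~\ref{lem:fast}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lln}]
For $c>c_+$, $M\in\N$ and $j\in\Z$,
\[
\Pp\Big(\max_{0\le t\le M2^k}\big(X_{0,t}(j)-j-ct\big)\ge2^k\Big)\le q_c(M2^k,2^k)\le\big(MH_c(2^k)\big)^p.
\]
The right-hand side is summable in $k$, so $\limsup_{t\to\infty} X_{0,t}(j)/t\le c+2/M$ almost surely. Every trajectory lies below one of the trajectories $X_{0,t}(j)$. Hence, with probability $1$,
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}x(t)/t\le c_+\quad\text{for all trajectories}.
\end{equation}
Together with Lemma~\ref{lem:slow}, this shows that $X_{0,T}(0)/T\to c_+$ in probability.

The field $\tilde u(t,x)=1-u(t,t-x)$ has trajectories $t-x(t)$, and it satisfies the hypotheses of the theorem by Lemma~\ref{lem:linear}. If $\tilde c_+$ is its upper speed, then $1-X_{0,T}(0)/T\to\tilde c_+$ in probability, so $\tilde c_+=1-c_+$. Now \eqref{eq:upper} for $\tilde u$ states that almost surely $\liminf_{t\to\infty} x(t)/t\ge c_+$ for all trajectories of $u$.
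\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:direction} and~\ref{th:speed}(i)]
Theorem~\ref{th:speed}(i) reduces to Theorem~\ref{th:lln} by the substitution $y=(x-u_0t)/(u_1-u_0)$ and Lemma~\ref{lem:linear}.

For $v$ as in Theorem~\ref{th:direction}, the field
\[
u(t,x)=\frac{v^2}{v^1+v^2}(t-x,x)
\]
satisfies the hypotheses of Theorem~\ref{th:lln}, again by Lemma~\ref{lem:linear}. The sum $\gamma_z^1+\gamma_z^2$ is strictly increasing. It tends to infinity, since otherwise $\gamma_z$ would converge to a zero of $v$. As a function of this sum, $\gamma_z^2$ solves \eqref{eq:ode}. Therefore $\gamma_z^2/(\gamma^1_z+\gamma^2_z)\to c_+$.
\end{proof}

\section{Appendix}\label{sec:appendix}

We record three known facts about mixing coefficients. The total variation distance between probability measures $\mu$ and $\nu$ is $\sup_A|\mu(A)-\nu(A)|$. In particular, $|\Pp(A\cap B)-\Pp(A)\Pp(B)|\le\beta(X,Y)$ for $A\in\sigma(X)$ and $B\in\sigma(Y)$.

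\begin{lemma}\label{lem:beta}
If $X'$ and $Y'$ are independent, then $\beta(X,Y)\le3\,\Pp\big((X,Y)\ne(X',Y')\big)$. If the pairs $(X_m,Y_m)$ are independent of each other, then
\[
\beta\big((X_m)_m,(Y_m)_m\big)\le\sum_m\beta(X_m,Y_m).
\]
\end{lemma}

\begin{proof}
Coupling the factors one by one shows that the distance between two product measures is at most the sum of the distances between their factors. This gives the second claim. Together with the triangle inequality, it also gives $\beta(X,Y)\le\Pp((X,Y)\ne(X',Y'))+\Pp(X\ne X')+\Pp(Y\ne Y')$.
\end{proof}

\begin{lemma}\label{lem:linear}
Each of \eqref{eq:D} and \eqref{eq:U} is preserved when a measurable function is applied to the values of the field, and when the field is composed with an invertible linear map $\Lambda$ of $\R^2$.
\end{lemma}

\begin{proof}
The first operation can only decrease the $\sigma$-algebras $\Fc_U$. For the second, choose $j\in\N$ with $\|\Lambda\|,\|\Lambda^{-1}\|\le2^j$. The coefficients $\tilde\alpha$ of the new field satisfy $\tilde\alpha_{4^{-j}\kappa}(r)\le\alpha_\kappa(2^{-j}r)$ for all $\kappa\in(0,\infty]$.
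\end{proof}

The last lemma is a case of Bradley's equivalence between strong mixing and $\rho$-mixing for stationary fields \cite{Bra}. We include the argument for completeness.

\begin{lemma}\label{lem:bradley}
Suppose that a random field satisfies \eqref{eq:U} and that its law is invariant under shifts by $\Z^2$. If $U,V$ are bounded, $\dist(U,V)\ge r$, $A\in\Fc_U$ and $B\in\Fc_V$, then
\[
\Pp(A\cap B)-\Pp(A)\Pp(B)\le2\pi\alpha_\infty(r)\sqrt{\Pp(A)\Pp(B)}.
\]
\end{lemma}

\begin{proof}
We may assume that the left-hand side is positive. Let $\varrho\in(0,1]$ be the correlation coefficient of $\ONE_A$ and $\ONE_B$. For $z\in\Z^2$ and $1\le j\le n$, let $A_j,B_j$ be the translates of $A,B$ by $jz$. If $|z|$ is large, the sets $\bigcup_j(U+jz)$ and $\bigcup_j(V+jz)$ are at distance at least $r$. So the events
\[
\Big\{\sum_{j=1}^n\ONE_{A_j}>n\Pp(A)\Big\},\qquad\Big\{\sum_{j=1}^n\ONE_{B_j}>n\Pp(B)\Big\}
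\]
have covariance at most $\alpha_\infty(r)$. By \eqref{eq:U}, as $|z|\to\infty$ the pairs $(\ONE_{A_j},\ONE_{B_j})$ converge jointly in law to independent copies of $(\ONE_A,\ONE_B)$. We let $|z|\to\infty$ and then $n\to\infty$. By the central limit theorem, the covariance tends to that of the events $\{G>0\}$ and $\{G'>0\}$, where $(G,G')$ is a centered Gaussian pair with correlation $\varrho$. The latter covariance equals $(2\pi)^{-1}\arcsin\varrho$. Hence $\varrho\le\arcsin\varrho\le2\pi\alpha_\infty(r)$, which implies the claim.
\end{proof}

\end{document}
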